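\documentclass[twocolumn,prl,aps]{revtex4}
\usepackage{braket,amsmath,amsfonts,amssymb,bm}
\usepackage[breaklinks=true]{hyperref}

\newcommand\op[2]{|#1\rangle\!\langle#2|}
\newcommand\ipo[3]{\langle#1|#2|#3\rangle}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\re{\operatorname{Re}}
\newcommand\E{\mathbb{E}}
\newcommand\Id{\mathbb{I}}
\newcommand\T{^{\rm T}}
\newcommand\opt{_{\rm opt}}
\newcommand\std{_{\rm std}}
\newcommand\est{\textbf{Estimate}}
\newcommand\detect{\textbf{Detect}}

\begin{document}
\title{The advantage of weak values for estimating and detecting a weak signal\\ is a Grothendieck constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far weak values can improve on standard metrology when a weak coupling is read out by a noisy detector. The technical noise may be correlated, non-Gaussian and nonlinear. The system may be entangled, coherently controlled and adapted to earlier data. Relative to the best adaptive choice of eigenstates, we prove that the Fisher information at zero coupling grows by at most a factor $\pi/2$, and the leading-order bias of the best detection test by at most the real Grothendieck constant. Neither factor can be lowered. For Gaussian noise with any covariance, the optimal Fisher information is the value of a semidefinite program, and we give a weak value amplification protocol that attains it at any post-selection probability. For long runs in stationary Gaussian noise the sharp factor for estimation is $\pi^2/8$, and a single driven qubit is optimal. The known absence of an estimation advantage is recovered for independent trials, but three trials with feed-forward already escape it.
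\end{abstract}

\maketitle

\emph{Weak values}, introduced by Aharonov, Albert and Vaidman \cite{AAV}, describe the mean displacement of a meter that couples weakly to a pre- and post-selected system. A weak value is \emph{anomalous} when it lies outside the range of eigenvalues of the coupled observable. The use of such displacements to measure a small coupling is known as \emph{weak value amplification} (WVA). It underlies many precision experiments \cite{Hosten,Dixon,Review}, and its success is usually attributed to the suppression of technical noise \cite{FXS}.

Following Ferrie and Combes \cite{FC}, we separate two tasks. In \est\ one infers the coupling strength and is judged by the mean squared error. In \detect\ one decides whether the coupling is present and is judged by the probability of being right. For either task the natural rival of WVA is a \emph{standard} protocol, which only ever prepares eigenstates of the observable. A fair rival must be allowed to change the eigenvalue from trial to trial, as in background subtraction and lock-in detection.

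Earlier work established that discarding data cannot add information \cite{Knee,Tanaka,FC,CFJC}. Ferrie and Combes \cite{FC} further argued that anomalous weak values do not help even when all data are kept. Their analysis treats independent, identically prepared trials, at leading order in the strength of a correlated Gaussian noise. Knee and Gauger \cite{KneeGauger} reached a similar verdict for detector jitter and pixelation. Jordan \emph{et al.} \cite{Jordan} showed that WVA can nevertheless concentrate nearly all of the information in a few events, an effect later developed into lossless filtering \cite{ADS,Jenne}. For slowly varying noise, Sinclair \emph{et al.} \cite{Sinclair} found that WVA far outperforms a fixed eigenstate but falls slightly short of background subtraction. More recently, general bounds on sequential strategies \cite{Tanggara} and advantages of coherent over classical feedback \cite{Santos} have been obtained for channel estimation. To our knowledge, neither the best protocol under general technical noise nor its largest possible margin over the best standard protocol has been identified.

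In this Letter we find both, in the limit of weak coupling where weak values are defined. We allow any control of the system and any classical noise on the meter record. There is a real advantage, and it is bounded by a universal constant: $\pi/2$ for \est\ and the real Grothendieck constant $K_G$ for \detect. Table~\ref{tab} lists the sharp constants for four classes of noise. Along the way we show that a form of WVA is exactly optimal for \est\ under every Gaussian noise.

\begin{table}[b]
\caption{\label{tab}Supremum, over each class of noise, of the ratio between the best protocol and the best standard protocol. The figures of merit $F$ and $D$ are defined in Eq.~\eqref{merit}.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Technical noise & $F\opt/F\std$ & $D\opt/D\std$\\ \hline
White Gaussian & $1$ & $\sqrt{\pi/2}$\\
Stationary Gaussian, $N\to\infty$ & $\pi^2/8$ & $\pi^{3/2}/4$\\
Gaussian & $\pi/2$ & $\pi/2$\\
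Arbitrary & $\pi/2$ & $K_G$
\end{tabular}
\end{ruledtabular}
\end{table}

Several ingredients are borrowed. The inequalities that compare vectors with signs are Grothendieck's \cite{Groth,Pisier}, and Tsirelson \cite{Tsirelson} applied them to Bell experiments. Vectors and signs also describe quantum and macrorealist correlations in time \cite{Fritz,Avis,Budroni}, and the gap between these is tied to anomalous weak values \cite{Williams}. The number $8/\pi^2$ appears in the macrorealist bound of Ruskov, Korotkov and Mizel on the area of a spectral peak \cite{RKM}. Our contribution is to reduce both metrological tasks exactly to this geometry, with feedback included, and to derive the optimal protocols and constants from it.

We start with an example. A system observable $O$, with extreme eigenvalues $\pm1$, couples to a meter through $\exp(-ixO\otimes P)$. Each of $N$ trials uses a fresh meter, whose real Gaussian wave function $\Phi(q)$ has zero mean and position variance $\sigma^2$. The recorded positions are $\bm r=\bm q+\bm\eta$, with $\bm\eta\sim\mathcal N(0,\bm K)$. Write $\bm Q=(\bm K+\sigma^2\bm 1)^{-1}$. If the system outcomes $f$ give a vector of real weak values $\bm w(f)$, then to first order $\bm r\sim\mathcal N(x\bm w(f),\bm Q^{-1})$. The Fisher information at $x=0$ is
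\begin{equation}\label{Fw}
F=\sum_f\Pr(f)\,\bm w(f)\T\bm Q\,\bm w(f).
\end{equation}

Take $N=3$ and the fully correlated noise $K_{jk}=\bar\eta^2$ of Refs.~\cite{FXS,FC}. Then
\begin{equation}
\sigma^2\bm w\T\bm Q\bm w=\sum_jw_j^2-\kappa\Big(\sum_jw_j\Big)^2,
\end{equation}
where $\kappa=\bar\eta^2/(\sigma^2+3\bar\eta^2)$. Three signs cannot sum to zero, so eigenstates give at most $F=(3-\kappa)/\sigma^2$.

Now use three separate qubits as follows. Prepare the first with eigenvalue $+1$. Prepare the second in a state $\ket\psi$ with $\ipo\psi O\psi=-1/2$, and measure it in a basis containing $O\ket\psi$. That outcome has probability $1/4$ and weak value $-2$, and the other outcome has weak value $0$. Prepare the third qubit with eigenvalue $+1$ in the first case and $-1$ in the second. Then $\bm w=(1,-2,1)$ or $\bm w=(1,0,-1)$, and both sum to zero. Hence
\begin{equation}
F=\frac1{\sigma^2}\Big(\frac14\cdot6+\frac34\cdot2\Big)=\frac3{\sigma^2}.
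\end{equation}
The technical noise has been removed completely, and the gain over eigenstates approaches $9/8$.

To find the largest possible gain we need a general model. The system, together with any finite-dimensional ancillas, starts in $\ket i$. Before trial $j$ it undergoes a unitary that may depend on the earlier readings $r_{<j}$. After the coupling, the meter position $q_j$ is measured, but the detector reports only a value $r_j$ drawn from a known distribution
\begin{equation}\label{noise}
T_j(dr_j\,|\,q_1,\dots,q_j,\,r_1,\dots,r_{j-1}).
\end{equation}
This distribution is arbitrary. It covers correlated additive noise of any law, digitization and nonlinear response. At the end the system is measured with a finite POVM $\{E_f\}$ that may depend on all of $\bm r$. Mixed states, fresh or entangled copies of the system, and intermediate measurements are included by enlarging the ancilla. In a standard protocol, the system enters trial $j$ in an eigenstate whose eigenvalue $a_j(r_{<j})$ may be chosen adaptively.

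Let $O_j(r_{<j})$ be the observable at trial $j$ in the Heisenberg picture of the controls, and let $\E$ denote expectation at $x=0$. In the Supplementary Material we show that the score, the logarithmic derivative of the exact likelihood at $x=0$, is
\begin{equation}\label{score}
S=\sum_js_j\,\re\frac{\ipo i{E_fO_j}i}{\ipo i{E_f}i},\qquad s_j=\frac{\E[q_j|\bm r]}{\sigma^2}.
\end{equation}
The protocol enters through its weak values, and the noise through the $s_j$. Our figures of merit are
\begin{equation}\label{merit}
F=\E[S^2],\qquad D=\E|S|.
\end{equation}
The subscripts ``opt'' and ``std'' denote their suprema over all protocols and over standard protocols. Discarding data replaces $S$ by a conditional expectation, which increases neither quantity.

The Cram\'er--Rao bound at $x=0$ is $1/F$, and the locally unbiased estimator $S/F$ attains it. Biased estimators are governed by the same number. For a symmetric prior of bounded support, scaled down to variance $\Delta^2\to0$, the least mean squared error over all protocols and estimators is
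\begin{equation}\label{bayes}
\Delta^2-\Delta^4F\opt+o(\Delta^4),
\end{equation}
and likewise for standard protocols with $F\std$. For \detect, the best test between equally likely couplings $0$ and $x$ is correct with a probability $P_c$ that satisfies
\begin{equation}\label{Pc}
\Big|P_c-\frac12-\frac{|x|}4D\Big|\le\frac{5Nx^2}{16\sigma^2}
\end{equation}
for every protocol and every noise.

The optimization over protocols has a simple solution:
\begin{align}
F\opt&=\sup\,\E\Big\|\sum_js_j\,u_j(r_{<j})\Big\|^2,\label{Fvec}\\
D\opt&=\sup\,\E\Big\|\sum_js_j\,u_j(r_{<j})\Big\|.\label{Dvec}
\end{align}
The suprema run over all dimensions $d$ and all adaptive choices of unit vectors $u_j\in\mathbb R^d$. The standard optima are the same expressions with $d=1$, where the vectors are signs. The reason is that $O_j\ket i$ can point in any direction of Hilbert space, whereas for an eigenstate it is parallel to $\ket i$.

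We treat \est\ first. Given the vectors $u_j$, draw a standard Gaussian vector $\xi\in\mathbb R^d$ before the experiment and put $a_j=\sgn(\xi\cdot u_j)$. This is the familiar hyperplane rounding \cite{Nesterov,AlonNaor}. It respects causality: $a_j$ depends only on $\xi$ and $r_{<j}$, so each $\xi$ defines a standard protocol, with score $Y=\sum_js_ja_j$. Rotational symmetry gives $\E_\xi[a_j\xi]=\sqrt{2/\pi}\,u_j$. The components of $\xi$ are orthonormal random variables, so for each $\bm r$ Bessel's inequality yields
\begin{equation}\label{bessel}
\E_\xi[Y^2]\ge\big\|\E_\xi[Y\xi]\big\|^2=\frac2\pi\Big\|\sum_js_ju_j\Big\|^2.
\end{equation}
Averaging over $\bm r$ proves our main result for \est. For every $N$ and every noise of the form \eqref{noise},
\begin{equation}\label{mainF}
F\opt\le\frac\pi2\,F\std.
\end{equation}
The constant cannot be reduced, even for additive Gaussian noise.

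For Gaussian noise $\bm s=\bm Q\bm r$, and adapting to the meter readings turns out to give no gain. The optima become
\begin{align}
F\opt&=\max\{\Tr\bm Q\bm G:\ \bm G\succeq0,\ G_{jj}=1\},\label{sdp}\\
F\std&=\max\{\bm a\T\bm Q\bm a:\ a_j=\pm1\}.\label{cut}
\end{align}
The first is a semidefinite program, and WVA attains it. Factor an optimal matrix as $G_{jk}=u_j\cdot u_k$ with $u_j\in\mathbb R^d$. Take orthonormal states $\ket i,\ket1,\dots,\ket d$, and choose controls such that $O_j\ket i=\sum_\alpha u_{j\alpha}\ket\alpha$. For any $0<p\le1$, use the POVM whose accepted elements are $\op{\alpha,\pm}{\alpha,\pm}$, where
\begin{equation}\label{povm}
\ket{\alpha,\pm}=\sqrt{\frac p{2d}}\ket i\pm\frac1{\sqrt2}\ket\alpha.
\end{equation}
The remaining element $(1-p)\op ii$ is rejected, as in the filters of Refs.~\cite{ADS,Jenne}. Each accepted outcome has probability $p/2d$ and weak values $w_j=\pm\sqrt{d/p}\;u_{j\alpha}$. The rejected outcome has $\bm w=0$. Equation~\eqref{Fw} gives $F=\Tr\bm Q\bm G$. Thus one may discard all but a fraction $p$ of the $N$-trial runs and still match every other protocol.

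Suppose next that the noise is stationary. Let $\Sigma(\omega)\ge\sigma^2$ be the spectrum of $\bm r$ at $x=0$, assumed continuous, with its minimum at $\omega_0$. Then
\begin{equation}\label{stat}
\lim_{N\to\infty}\frac{F\opt}N=\frac1{\Sigma(\omega_0)},\qquad
\limsup_{N\to\infty}\frac{F\opt}{F\std}\le\frac{\pi^2}8,
\end{equation}
and the constant is again sharp. One qubit undergoing Rabi oscillations attains the optimal rate. In terms of Pauli operators, take $O_j=Z\cos\omega_0j+X\sin\omega_0j$, start with $Z=+1$, and measure $X$ at the end. The weak values are $\sqrt2\cos(\omega_0j\mp\pi/4)$. This is a lock-in reference of amplitude $\sqrt2$, while the fundamental of a square wave of eigenvalues has amplitude only $4/\pi$. The squared ratio of these amplitudes is $\pi^2/8$.

We can now see why earlier analyses found no advantage. Put $J_{jk}=\E[s_js_k]$. If the $O_j$ are fixed and commute, then for any noise
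\begin{equation}\label{commute}
F\le\sum_{jk}J_{jk}\ipo i{O_jO_k}i\le\max_{a_j=\pm1}\bm a\T\bm J\bm a\le F\std.
\end{equation}
The first step is Eq.~\eqref{CS} below. The second uses a joint eigenbasis and the convexity of $\bm a\T\bm J\bm a$ on the cube. This extends the conclusion of Ref.~\cite{FC}, that eigenstates suffice, to arbitrary noise and to entangled copies of the system. Weak Gaussian noise also hides the effect. Since $F\opt\le N/\sigma^2$ and $F\std\ge\Tr\bm Q\ge N^2/\Tr\bm Q^{-1}$, the gain is at most $1+\Tr\bm K/N\sigma^2$.

Anomalous weak values are necessary for a gain whenever the meter readings are not fed back to the controls or the final measurement. In that case Eq.~\eqref{Fw} holds with $\bm J$ in place of $\bm Q$. If all $|w_j|\le1$, convexity again gives $F\le F\std$.

We turn to \detect. The real Grothendieck constant $K_G$ is the least number such that
\begin{equation}\label{groth}
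\sum_{a,b}H_{ab}\,u_a\cdot y_b\le K_G\max_{\alpha_a,\beta_b=\pm1}\sum_{a,b}H_{ab}\,\alpha_a\beta_b
\end{equation}
for every finite real matrix $H$ and all real unit vectors $u_a,y_b$ of any dimension. It lies between $1.67$ and $1.79$ \cite{Pisier}; see Refs.~\cite{Saha,Peng} for recent refinements. Applying Eq.~\eqref{groth} to Eq.~\eqref{Dvec} gives our main result for \detect. For every $N$ and every noise of the form \eqref{noise},
\begin{equation}\label{mainD}
D\opt\le K_G\,D\std.
\end{equation}
Every matrix $H$ can be realized by some detector, so this constant is also sharp. The detectors that show this are artificial, and Gaussian noise obeys a stronger bound. There
\begin{equation}\label{gaussD}
D\std=\sqrt{2F\std/\pi},\qquad D\opt\le\sqrt{F\opt},
\end{equation}
which gives the remaining upper bounds in Table~\ref{tab}.

Unlike \est, the task \detect\ admits a gain even without technical noise. The optimal final measurement is chosen after the meters are read, so the score is the length of a Gaussian vector, up to sign, instead of one of its components. In high dimension that length barely fluctuates. This accounts for the extra factor $\sqrt{\pi/2}$, and it requires no anomalous weak values.

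Two limits of scope should be stated. First, the bounds concern signals near $x=0$. At a fixed $x\ne0$, a perfectly dark outcome reveals $|x|$ through its probability alone \cite{Zhang,Alves}. This bypasses the noisy detector, so no constant can bound the ratio of Fisher informations there. Equations~\eqref{bayes} and \eqref{Pc} do include such protocols, and the gain in Eq.~\eqref{sdp} persists on an interval around zero. Second, we assume that each meter starts in $\Phi$ and goes directly to the detector. We therefore do not bound gains from excess momentum noise \cite{Kedem}, from withholding meters to avoid saturation \cite{Harris}, or from general quantum processing of the meters before readout \cite{Len,Zhou}.

In summary, weak values can outperform every eigenstate protocol for a weak signal, but only by a constant factor, however strong or structured the technical noise. The sharp factors are $\pi/2$ for \est\ and $K_G$ for \detect. Any larger improvement reported within this model means that the standard protocol used for comparison was not the best one. Under Gaussian noise, WVA applied coherently across trials is an optimal strategy for \est. The Supplementary Material contains the remaining proofs. It also extends Eqs.~\eqref{mainF} and \eqref{mainD} to observables with any spectrum and to imaginary weak values.

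\newpage
\onecolumngrid
\appendix
\section{\large Supplementary Material}

\section{General results for estimation}

\subsection{Setup and exact likelihood}

All controls and measurements are measurable functions of the readings. Let $V_j(r_{<j})$ be the unitary applied before trial $j$, and put $W_j=V_j\cdots V_1$ and $O_j=W_j^\dagger OW_j$. Finding meter $j$ at $q_j$ applies the Kraus operator $\Phi(q_j-xO)$ to the system. For given $(\bm q,\bm r)$, the unnormalized final state is therefore $\big[\prod_j\Phi(q_j)\big]W_N\ket{\Psi_N}$, where
\begin{equation}
\ket{\Psi_j}=M_j\cdots M_1\ket i,\qquad M_j=\exp\Big(\frac{xq_jO_j}{2\sigma^2}-\frac{x^2O_j^2}{4\sigma^2}\Big).
\end{equation}
We absorb $W_N$ into $E_f$ and write $\Psi=\Psi_N$.

At $x=0$ the law of $(\bm q,\bm r)$ does not depend on the protocol. Under this law $q_j\sim\mathcal N(0,\sigma^2)$ is independent of the past $(q_{<j},r_{<j})$. Relative to the law of $\bm r$ at $x=0$, the observed data have the exact density
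\begin{equation}\label{like}
\ell_x(\bm r,f)=\E\big[\ipo\Psi{E_f}\Psi\,\big|\,\bm r\big].
\end{equation}

\subsection{Derivation of the score}

Define a remainder $R$ by
\begin{equation}\label{Rdef}
\ket\Psi=\ket i+\sum_jL_j\ket i+\ket R,\qquad L_j=\frac{xq_jO_j}{2\sigma^2}.
\end{equation}
Write $\|\cdot\|_2=(\E\|\cdot\|^2)^{1/2}$, $t=|x|/2\sigma$ and $\varepsilon^2=Nx^2/\sigma^2=4Nt^2$. We claim that every protocol satisfies
\begin{equation}\label{rem}
\|\Psi-i\|_2^2\le\varepsilon^2/4,\qquad\|R\|_2\le\varepsilon^2/2.
\end{equation}

To see this, condition on the past of trial $j$, which fixes $O_j$ and $\Psi_{j-1}$. On an eigenspace of $O_j$ we have $M_j=e^{\alpha z-\alpha^2}$ and $L_j=\alpha z$, with $z$ standard normal and $|\alpha|\le t$. Gaussian integration gives
\begin{equation}
\E M_j^2=1,\qquad\E M_j=e^{-\alpha^2/2},\qquad\E(M_j-1-L_j)^2=2+\alpha^2-2(1+\alpha^2)e^{-\alpha^2/2}\le\alpha^4,
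\end{equation}
where the last step uses $e^{-\alpha^2/2}\ge1-\alpha^2/2$. The first identity gives $\|\Psi_j\|_2=1$. The second gives $\|\E\Psi_j-\E\Psi_{j-1}\|\le t^2/2$. Hence $\|\Psi_j-i\|_2^2=2-2\re\langle i|\E\Psi_j\rangle\le jt^2$, which proves the first claim. Next,
\begin{equation}
R=\sum_jL_j(\Psi_{j-1}-i)+\sum_j(M_j-1-L_j)\Psi_{j-1}.
\end{equation}
The terms of the first sum are martingale differences, so its squared norm is at most $\sum_j(j-1)t^4\le N^2t^4$. The second sum has norm at most $Nt^2$. This proves the second claim.

Now define
\begin{equation}\label{v}
\ket v=\sum_js_jO_j\ket i.
\end{equation}
Since $O_j$ is a function of $\bm r$, we have $\E[\sum_jL_j\ket i\,|\,\bm r]=x\ket v/2$. Insert Eq.~\eqref{Rdef} into Eq.~\eqref{like}, and use the Cauchy--Schwarz bound $\sum_f|\ipo i{E_f}R|\le\|R\|$. The result is
\begin{equation}\label{L1}
\E\sum_f\big|\ell_x-\ell_0-x\re\ipo i{E_f}v\big|\le2\|R\|_2+\|\Psi-i\|_2^2\le\frac54\varepsilon^2,
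\end{equation}
with $\ell_0=\ipo i{E_f}i$. Thus the likelihood is differentiable in $L^1$ at $x=0$, and its derivative vanishes wherever $\ell_0$ does. The score is $S=\re\ipo i{E_f}v/\ipo i{E_f}i$, which is Eq.~\eqref{score}.

\subsection{Reduction to vectors}

By Cauchy--Schwarz, $|\ipo i{E_f}v|^2\le\ipo i{E_f}i\ipo v{E_f}v$. Summing over $f$ gives
\begin{equation}\label{CS}
\E[S^2|\bm r]\le\|v\|^2,\qquad\text{and hence}\qquad F\le\E\|v\|^2,\quad D\le\E\|v\|.
\end{equation}
These are finite because $\E s_j^2\le1/\sigma^2$. Regard each $O_j\ket i$ as a real vector of norm at most one. Extend it to a unit vector $u_j$ using one extra coordinate reserved for trial $j$. Then $\|v\|\le\|\sum_js_ju_j\|$, which proves ``$\le$'' in Eqs.~\eqref{Fvec} and \eqref{Dvec}.

Conversely, let unit vectors $u_j(r_{<j})\in\mathbb R^d$ be given. With a $d$-level ancilla, $O\otimes\Id$ has an invariant subspace on which it has the eigenvalue $-1$ once and the eigenvalue $+1$ exactly $d$ times. Choose an orthonormal basis $\ket i,\ket1,\dots,\ket d$ of this subspace, and put $\ket{u_j}=\sum_\alpha u_{j\alpha}\ket\alpha$. The reflection
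\begin{equation}\label{reflect}
O_j=\Id-\big(\ket i-\ket{u_j}\big)\big(\bra i-\bra{u_j}\big)
\end{equation}
has the same spectrum. It therefore equals $W_j^\dagger OW_j$ on this subspace for some unitary $W_j(r_{<j})$, and the controls $V_j=W_jW_{j-1}^\dagger$ realize it. It satisfies $O_j\ket i=\ket{u_j}$, so $\ket v=\sum_js_j\ket{u_j}$ is orthogonal to $\ket i$. Put $\hat v=v/\|v\|$, or $\ket{\hat v}=\ket1$ if $v=0$, and measure
\begin{equation}
E_\pm=\tfrac12\big[\Id\pm(\op i{\hat v}+\op{\hat v}i)\big].
\end{equation}
Then $S=\pm\|v\|$, which proves ``$\ge$'' in both equations. The controls \eqref{reflect} are also the ones used with the POVM \eqref{povm}.

For a standard protocol $O_j\ket i=a_j\ket i$, so $S=\sum_js_ja_j$ and $|S|=\|v\|$. Choosing a protocol at random only averages $F$ and $D$. Intermediate eigenvalues give no gain either. Indeed, replace $a_j$ by $\sgn(a_j-\zeta_j)$, with independent $\zeta_j$ uniform on $[-1,1]$. Its mean is $a_j$, so by Jensen's inequality neither figure of merit decreases. Hence $F\std$ and $D\std$ are given by Eqs.~\eqref{Fvec} and \eqref{Dvec} with $d=1$. Together with Eq.~\eqref{bessel}, this completes the proof of Eq.~\eqref{mainF}.

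\subsection{Arbitrary estimators}

Here we prove Eq.~\eqref{bayes}. The protocol may vary with the prior, so we need a bound that is uniform over protocols. Let the prior be symmetric, with variance $\Delta^2$ and support in $|x|\le x_m$. Put $\varepsilon_m^2=Nx_m^2/\sigma^2$. An overbar denotes the average over the prior and, independently, over $\bm q$ given $\bm r$ at zero coupling. The posterior mean has mean squared error $\Delta^2-\Gamma$, where
\begin{equation}
\Gamma=\E\sum_f\frac{n_f^2}{d_f},\qquad n_f=\overline{x\ipo\Psi{E_f}\Psi},\qquad d_f=\overline{\ipo\Psi{E_f}\Psi},
\end{equation}
and terms with $d_f=0$ are omitted.

Split $\Psi=\Psi_e+\Psi_o$ and $R=R_e+R_o$ into parts even and odd in $x$. Put $\chi=\Psi_e-\overline{\Psi_e}=R_e-\overline{R_e}$ and $\|y\|_f^2=\ipo y{E_f}y$. By the symmetry of the prior,
\begin{equation}
d_f\ge\|\overline{\Psi_e}\|_f^2+\overline{\|\Psi_o\|_f^2},\qquad
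n_f=2\re\Big[\ipo{\overline{\Psi_e}}{E_f}{\overline{x\Psi_o}}+\overline{\ipo{x\chi}{E_f}{\Psi_o}}\Big].
\end{equation}
Cauchy--Schwarz then gives
\begin{equation}
n_f^2\le4d_f\Big(\|\overline{x\Psi_o}\|_f^2+\overline{\|x\chi\|_f^2}\Big).
\end{equation}
We have $\overline{x\Psi_o}=\Delta^2v/2+\overline{xR_o}$. By Eq.~\eqref{rem}, both $\overline{xR_o}$ and $x\chi$ have root-mean-square norm at most $x_m\varepsilon_m^2/2$. Summing over $f$ and averaging over $\bm r$, we obtain
\begin{equation}
\sqrt\Gamma\le\Delta^2\|v\|_2+\frac{2Nx_m^3}{\sigma^2}.
\end{equation}
Here $\|v\|_2^2\le F\opt$ always, and $\|v\|_2^2\le F\std$ for standard protocols. As the prior shrinks with $x_m/\Delta$ fixed, this gives the lower bound on the error in Eq.~\eqref{bayes}.

For the matching upper bound, fix a protocol and a cutoff $c$. Let $S_c$ equal $S$ when $|S|\le c$ and zero otherwise. By Eq.~\eqref{L1}, at coupling $x$ the mean of $S_c$ is $\E S_c+x\,\E S_c^2+O(x^2)$, and its second moment is $\E S_c^2+O(x)$. The estimator $\Delta^2S_c$ therefore has mean squared error $\Delta^2-\Delta^4\,\E S_c^2+O(\Delta^5)$. The coefficient $\E S_c^2$ tends to $F$ as $c\to\infty$, and $F$ can be taken arbitrarily close to its supremum in either class.

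\subsection{Other spectra and imaginary weak values}

Suppose $O=c+bO'$, where $O'$ has extreme eigenvalues $\pm1$. Then
\begin{equation}
\ket v=c\Big(\sum_js_j\Big)\ket i+b\sum_js_jO_j'\ket i.
\end{equation}
Treat $\ket i$ as one more unit vector $u_0$, independent of $\bm r$. The rounding in Eq.~\eqref{bessel}, and the one in Eq.~\eqref{net} below, assign it a sign $a_0$ that is independent of $\bm r$. Multiplying the rounded sum by $a_0$ gives $\sum_js_j(c+b\,a_0a_j)$, which is the score of a standard protocol. Thus Eqs.~\eqref{mainF} and \eqref{mainD} hold for every $O$.

Now return to extreme eigenvalues $\pm1$. Imaginary weak values are observed by reading a different quadrature of the meter. Let meter $j$ undergo the phase-space rotation by $\theta_j(r_{<j})$ that leaves $\Phi$ invariant, and then enter the same detector. On an eigenspace, $M_j$ becomes $\exp[e^{i\theta_j}\alpha z-(1+e^{2i\theta_j})\alpha^2/2]$. Hence $O_j\ket i$ is replaced by $e^{i\theta_j}O_j\ket i$ in Eq.~\eqref{v}. Its norm is unchanged, so $F\opt$ and $D\opt$ do not increase.

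\section{General results for detection}

\subsection{Probability of a correct decision}

For two equally likely hypotheses, the likelihood ratio test achieves the optimal value $P_c=\frac12+\frac14\E\sum_f|\ell_x-\ell_0|$. Since $D=\E\sum_f|\re\ipo i{E_f}v|$, Eq.~\eqref{Pc} follows from Eq.~\eqref{L1}.

\subsection{Derivation of the Grothendieck bound}

Fix unit vectors $u_j(r_{<j})\in\mathbb R^d$. Put $y=\sum_js_ju_j$, and let $\hat y$ be a unit vector with $y\cdot\hat y=\|y\|$. Take a finite $\delta$-net of the unit sphere, and let $[u]$ be the net point nearest to $u$, with ties broken in a fixed order. For net points $a,b$ define
\begin{equation}
H_{ab}=\sum_j\E\big[s_j\,\mathbf 1\{[u_j]=a,\ [\hat y]=b\}\big].
\end{equation}
By Eq.~\eqref{groth} there are signs $\alpha_a,\beta_b$ such that
\begin{equation}\label{net}
\E\|y\|-2\delta\sum_j\E|s_j|\le\sum_{a,b}H_{ab}\,a\cdot b\le K_G\,\E\Big[\beta_{[\hat y]}\sum_js_j\alpha_{[u_j]}\Big]\le K_G\,\E\Big|\sum_js_j\alpha_{[u_j]}\Big|.
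\end{equation}
The sign $\alpha_{[u_j]}$ depends only on $r_{<j}$, so the last expectation is at most $D\std$. Letting $\delta\to0$ proves Eq.~\eqref{mainD}.

\subsection{Sharpness}

Let $H$ be a nonzero real $N\times m$ matrix. Consider a detector that is silent until the last trial. It then reports $b\in\{1,\dots,m\}$ and $\tau=\pm1$ with probability
\begin{equation}
\frac1{2m}\Big(1+\tau c\sum_jH_{jb}\sgn q_j\Big),
\end{equation}
where $c>0$ is small enough to make this nonnegative. At $x=0$ the report is uniformly distributed, and $s_j=\tau c'H_{jb}$ with $c'=c\sqrt{2/\pi}/\sigma$. There are no earlier readings, so the $u_j$ are constant. Therefore
\begin{equation}
D\opt=\frac{c'}m\sup_{u_j}\sum_b\Big\|\sum_jH_{jb}u_j\Big\|,\qquad
D\std=\frac{c'}m\max_{a_j=\pm1}\sum_b\Big|\sum_jH_{jb}a_j\Big|.
\end{equation}
Up to the common factor, these are the vector and sign optima in Eq.~\eqref{groth}. The supremum of their ratio over $H$ is $K_G$ by definition.

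\section{Gaussian noise estimation results}

\subsection{Derivation of the semidefinite program}

Additive Gaussian noise has the form \eqref{noise}, since $\eta_j$ can be drawn conditionally on $\eta_{<j}=r_{<j}-q_{<j}$. At $x=0$ we have $\E[\bm q|\bm r]=\sigma^2\bm Q\bm r$, so $\bm s=\bm Q\bm r$ and $\bm J=\bm Q$.

Write $\bm Q=\bm\Lambda\T\bm\Lambda$ with $\bm\Lambda$ lower triangular. The components of $\bm e=\bm\Lambda\bm r$ are independent standard normal variables, and $e_{<k}$ carries the same information as $r_{<k}$. Then
\begin{equation}\label{mart}
\sum_js_ju_j=\sum_ke_k\mu_k,\qquad\mu_k=\sum_{j\le k}\Lambda_{kj}u_j,\qquad\sum_k\|\mu_k\|^2=\sum_{j,l}Q_{jl}\,u_j\cdot u_l.
\end{equation}
Each $\mu_k$ depends only on $e_{<k}$, so the cross terms have zero mean and
\begin{equation}
\E\Big\|\sum_js_ju_j\Big\|^2=\E\sum_{j,l}Q_{jl}\,u_j\cdot u_l.
\end{equation}
The right side is maximized by constant vectors. This proves Eq.~\eqref{sdp}, and the case $d=1$ proves Eq.~\eqref{cut}.

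The gain is not confined to $x=0$. For a standard protocol at coupling $x$, the variables $e_k-x\mu_k$ are independent and standard normal. Its Fisher information at $x$ is thus the mean of $\sum_k\mu_k^2=\bm a\T\bm Q\bm a$, which never exceeds $F\std$. For the protocol \eqref{povm}, consider the statistic $S=\bm w(f)\T\bm Q\bm r$. Its mean $m(x)$ and second moment are finite sums of Gaussian integrals, and so are smooth in $x$. The Fisher information at $x$ is at least $m'(x)^2/{\rm Var}_x(S)$, which tends to $F\opt$ as $x\to0$. Any strict gain therefore holds on an interval.

\subsection{Sharpness of the factor $\pi/2$}

We first record an elementary bound. Let $y$ be a centered Gaussian vector with covariance $\bm C\neq0$. Then $\E\|y\|^4=(\Tr\bm C)^2+2\Tr\bm C^2$, and H\"older's inequality gives $(\E\|y\|^2)^3\le(\E\|y\|)^2\,\E\|y\|^4$. With $\|\bm C\|$ the operator norm, it follows that
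\begin{equation}\label{holder}
(\E\|y\|)^2\ge\frac{(\Tr\bm C)^2}{\Tr\bm C+2\|\bm C\|}\ge\Tr\bm C-2\|\bm C\|.
\end{equation}

We now realize Grothendieck's extremal example \cite{Groth,AlonNaor} as a noise covariance. Fix $d\ge3$ and a sequence $u_1,u_2,\dots$ that is equidistributed on the unit sphere of $\mathbb R^d$. Let $\bm U$ be the $d\times N$ matrix with columns $u_j$, and set
\begin{equation}\label{extremal}
\bm Q=\frac{\bm U\T\bm U+\bm 1}{2N\sigma^2}.
\end{equation}
Since $0\prec\bm Q\preceq\sigma^{-2}\bm 1$, the matrix $\bm K=\bm Q^{-1}-\sigma^2\bm 1$ is a valid covariance. The vector $y=\sum_js_ju_j$ has covariance $\bm C=\bm U\bm Q\bm U\T$. As $N\to\infty$ we have $\bm U\bm U\T/N\to\bm 1/d$, so
\begin{equation}\label{Climit}
\frac{2\sigma^2}N\bm C\to\frac{\bm 1}{d^2},\qquad\liminf\frac{2\sigma^2}NF\opt\ge\frac1d.
\end{equation}

For standard protocols,
\begin{equation}\label{stdlimit}
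\frac{2\sigma^2}NF\std=\max_{a_j=\pm1}\frac{\|\bm U\bm a\|^2}{N^2}+\frac1N
=\max_{\|z\|=1}\Big(\frac1N\sum_j|z\cdot u_j|\Big)^2+\frac1N\to m_d^2.
\end{equation}
Here $m_d$ is the average of $|z\cdot u|$ over the sphere. The convergence is uniform in $z$ because the averages are $1$-Lipschitz in $z$. For a standard Gaussian vector $\xi$ we have $m_d\,\E\|\xi\|=\sqrt{2/\pi}$, so Eq.~\eqref{holder} gives $m_d^2\le2/[\pi(d-2)]$. Therefore
\begin{equation}
\liminf_{N\to\infty}\frac{F\opt}{F\std}\ge\frac\pi2\Big(1-\frac2d\Big),
\end{equation}
and $d$ is arbitrary.

\subsection{Stationary noise}

Now $(\bm Q^{-1})_{jk}=\int_{-\pi}^\pi\Sigma(\omega)e^{i\omega(j-k)}d\omega/2\pi$, where $\Sigma\ge\sigma^2$ is continuous, even and $2\pi$-periodic. Put $\Sigma_0=\Sigma(\omega_0)=\min\Sigma$. Since $\|\bm Q\|\le1/\Sigma_0$, Eq.~\eqref{sdp} gives $F\opt\le N/\Sigma_0$.

We use the identity
\begin{equation}\label{variational}
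\bm y^\dagger\bm Q\bm y=\max_{\bm c}\big(2\re\bm c^\dagger\bm y-\bm c^\dagger\bm Q^{-1}\bm c\big).
\end{equation}
For $z_j=e^{i\omega j}$, Fej\'er's theorem gives $\bm z^\dagger\bm Q^{-1}\bm z/N\to\Sigma(\omega)$. The matrix $G^{(\omega)}_{jk}=\cos\omega(j-k)$ is feasible in Eq.~\eqref{sdp}, and $\Tr\bm Q\bm G^{(\omega)}=\bm z^\dagger\bm Q\bm z$. Taking $\bm c=\bm z/\Sigma(\omega)$ yields
\begin{equation}\label{tone}
\liminf\frac1N\Tr\bm Q\bm G^{(\omega)}\ge\frac1{\Sigma(\omega)}.
\end{equation}
At $\omega=\omega_0$ this proves the first part of Eq.~\eqref{stat}. The driven qubit has $\sum_f\Pr(f)w_jw_k=G^{(\omega_0)}_{jk}$, so it attains this rate.

For standard protocols, take $a_j=\sgn\cos(\omega_0j+\phi)$ and $c_j=\lambda\cos(\omega_0j+\phi)$ in Eq.~\eqref{variational}. Averaging over a uniform phase $\phi$ gives
\begin{equation}
F\std\ge\frac{4\lambda N}\pi-\frac{\lambda^2}2\bm z^\dagger\bm Q^{-1}\bm z,
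\end{equation}
with $\bm z$ evaluated at $\omega_0$. The choice $\lambda=4/(\pi\Sigma_0)$ gives $\liminf F\std/N\ge8/(\pi^2\Sigma_0)$, which proves the second part of Eq.~\eqref{stat}.

To show sharpness we use a spectrum with a narrow quiet band, and a windowing argument like that of Ref.~\cite{RKM}. For an integer $n\ge3$ let $\Sigma=3\sigma^2/h$, where
\begin{equation}\label{notch}
h(\omega)=\frac1n+\sum_\pm\Big|\frac1n\sum_{l=1}^ne^{i(\omega\pm2\pi/n)l}\Big|^2.
\end{equation}
This is admissible because $0<h\le3$. Moreover $3\sigma^2F\opt/N\to\max h\ge1$.

Extend a sign vector $\bm a$ by zeros, and let $\hat a(\omega)$ be its Fourier series. Write Eq.~\eqref{variational} as an integral over frequency and maximize the integrand pointwise. This gives $\bm a\T\bm Q\bm a\le\int|\hat a|^2\Sigma^{-1}d\omega/2\pi$. By Parseval's identity,
\begin{equation}
3\sigma^2\bm a\T\bm Q\bm a\le\frac Nn+2\sum_{k\in\mathbb Z}\Big|\frac1n\sum_{l=1}^na_{k+l}e^{2\pi il/n}\Big|^2\le\frac Nn+2(N+n)b_n^2,
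\end{equation}
where $b_n=\max_\phi n^{-1}\sum_l|\cos(2\pi l/n+\phi)|$. These Riemann sums converge to $2/\pi$ uniformly in $\phi$. Hence $\liminf_NF\opt/F\std\ge(1/n+2b_n^2)^{-1}$, which tends to $\pi^2/8$ as $n\to\infty$.

\section{Gaussian noise detection results}

\subsection{The best standard protocol}

By Eq.~\eqref{mart}, a standard protocol has $S=\sum_{k\le N}e_k\mu_k$, and $\sum_{k\le N}\mu_k^2\le F\std$ for every record. Introduce one more independent standard normal variable $e_{N+1}$, with coefficient $\mu_{N+1}=(F\std-\sum_{k\le N}\mu_k^2)^{1/2}$. For real $\theta$, the sequence
\begin{equation}
\exp\Big(i\theta\sum_{l\le k}e_l\mu_l+\frac{\theta^2}2\sum_{l\le k}\mu_l^2\Big)
\end{equation}
is a bounded martingale of mean one. Evaluating it at $k=N+1$ shows that $S'=S+e_{N+1}\mu_{N+1}$ has the law $\mathcal N(0,F\std)$. Jensen's inequality gives $\E|S|\le\E|S'|=\sqrt{2F\std/\pi}$. Constant optimal signs attain this value. Finally, $D\le\sqrt F$ for every protocol. This proves Eq.~\eqref{gaussD}, and hence
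\begin{equation}\label{Dratio}
\frac{D\opt}{D\std}\le\sqrt{\frac\pi2\,\frac{F\opt}{F\std}}.
\end{equation}

\subsection{Sharpness of the remaining constants}

For the noise \eqref{extremal}, Eqs.~\eqref{Dvec}, \eqref{holder} and \eqref{Climit} give $\liminf2\sigma^2D\opt^2/N\ge(d-2)/d^2$. Combining this with Eqs.~\eqref{gaussD} and \eqref{stdlimit} yields
\begin{equation}
\liminf_{N\to\infty}\frac{D\opt}{D\std}\ge\frac\pi2\Big(1-\frac2d\Big).
\end{equation}
So $\pi/2$ is the sharp constant for Gaussian noise.

For stationary noise, take constant vectors with Gram matrix $G_{jk}=\gamma^{|j-k|}\cos\omega_0(j-k)$, where $0<\gamma<1$. This matrix is the average of $\bm G^{(\omega)}$ over the Poisson kernel $\nu_\gamma(d\omega)$ centered at $\omega_0$. It is therefore positive semidefinite with unit diagonal, and its row sums give $\|\bm G\|\le(1+\gamma)/(1-\gamma)$. The covariance of $\sum_js_ju_j$ has trace $\Tr\bm Q\bm G$ and norm at most $\|\bm G\|/\sigma^2$, which is bounded in $N$. Equations~\eqref{holder} and \eqref{tone}, with Fatou's lemma, give
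\begin{equation}
\liminf\frac{D\opt^2}N\ge\int\frac{\nu_\gamma(d\omega)}{\Sigma(\omega)}.
\end{equation}
The right side tends to $1/\Sigma_0$ as $\gamma\to1$. Hence $D\opt^2/F\opt\to1$, and Eq.~\eqref{Dratio} is asymptotically an equality for every such spectrum.

For white noise, $\bm Q$ is a multiple of the identity, so $F\opt=F\std$ and $D\opt/D\std\to\sqrt{\pi/2}$. For the spectra \eqref{notch}, the ratio approaches $\sqrt{(\pi/2)(\pi^2/8)}=\pi^{3/2}/4$. This completes Table~\ref{tab}.

\end{document}
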